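\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tro}{\tr_\omega}
\newcommand{\dbar}{\overline\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Commutation relations and Dixmier traces]
{Commutation relations and Dixmier traces of Toeplitz and Hankel
operators on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dixmier trace, Macaev classes, Toeplitz operators,
Hankel operators, boundary Poisson bracket}

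\begin{abstract}
We give an elementary proof of the formula of Engli\v s, Guo and Zhang
for the Dixmier trace of a product of $d$ commutators of Toeplitz
operators with smooth symbols on the unit ball of $\mathbb C^d$. For
polynomial symbols the formula follows from two commutation relations,
and a Fourier series carries it over to smooth symbols. The Hardy space
and all weighted Bergman spaces are treated at once, with no
pseudo-differential calculus and no kernel estimates.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a trace formula for Toeplitz operators on the
unit ball $B$ of $\mathbb C^d$. We first recall where it comes from. On
the Bergman space of the unit disk, two Toeplitz operators $T_f$, $T_g$
with smooth symbols have a trace class commutator, whose trace is a
constant multiple of $\int df\wedge dg$. When $d>1$ such a commutator need
not have a trace. Helton and Howe \cite{HH} obtained a substitute by
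anti-symmetrizing a product of $2d$ Toeplitz operators.

Engli\v s, Guo and Zhang \cite{EGZ} found that no anti-symmetrization is
needed if one uses the Dixmier trace. Their main result
\cite[Theorem~4.4]{EGZ} is that, on the Hardy space and the weighted
Bergman spaces, a product of $d$ commutators with symbols in
$C^\infty(\bar B)$ belongs to the Macaev class $\cL^{1,\infty}$, and
\begin{equation}\label{eq:main}
\tro\prod_{j=1}^d[T_{f_j},T_{g_j}]
=\frac{(-1)^d}{d!}\int_S\prod_{j=1}^d\{f_j,g_j\}_b\,d\sigma .
\end{equation}
Here $\sigma$ is the normalized surface measure on $S=\partial B$, and
$\{\cdot,\cdot\}_b$ is the boundary Poisson bracket. (We quote the arXiv
version of \cite{EGZ}. The factor $(-1)^d/d!$ is missing there;
Remark~\ref{rem:const} shows by an example that it is needed.)

The proof in \cite{EGZ} transfers the problem to the Fock space. It
depends on Howe's identification of Toeplitz operators with Weyl
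transforms \cite{Howe}, on the symbol calculus and the construction of
parametrices for those transforms, and on the Calder\'on--Vaillancourt
theorem. Engli\v s and Zhang \cite{EZ} later treated products of $2d$
Hankel operators on strictly pseudoconvex domains, by means of the
Boutet de Monvel--Guillemin theory of generalized Toeplitz operators.

We will prove \eqref{eq:main} without either theory. In particular we
bypass the trace theorem on the Fock space \cite[Theorem~4.1]{EGZ}. Let
$Z_j$ be multiplication by $z_j$, and let $L$ be the inverse of the
suitably shifted degree operator. The proof rests on the identities
$$
[Z_i,L]=LZ_iL,\qquad [Z_j^*,Z_i]=L(\delta_{ij}-Z_iZ_j^*).
$$
They say that interchanging two factors in a product creates an error
with one more $L$, and a product with $d+1$ factors $L$ is of trace class.
This leads to \eqref{eq:main} for polynomials. To reach smooth symbols we
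use only that $f\mapsto[P,f]$ obeys the Leibniz rule, $P$ being the
Bergman or Szeg\H o projection. Apart from the norms of the monomials, the
only facts we take from the literature are the general properties of
singular values and of $\tro$ listed in Section~3.

The separate ingredients have precedents. The second identity appears, for
the Drury--Arveson space, in Arveson's paper \cite{Arv}. The closest
earlier work is that of Upmeier and Wang \cite{UW} on bounded symmetric
domains. They compute with the coordinate operators and an inverse degree
operator modulo terms of second order, and their Section~3 contains both
identities for the Hardy space as a special case. Their results concern
polynomial symbols. The use of unitary invariance in
Theorem~\ref{thm:model} is taken from \cite{EGZ}, where it is modelled on
Connes \cite{Co1}. The argument of Proposition~\ref{prop:approx} is the
standard one for smooth functional calculus in the domain of a closed
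derivation, see \cite{BC}; Fourier series are used in a similar way to
prove the trace formula on the circle \cite[Section~14.5]{vN}. For earlier
results on membership of Hankel operators in the classes considered here,
see \cite{AFJP} and \cite{FR}. Our contribution is to show that these
simple tools together give the whole theorem.

\section{Toeplitz operators on Bergman spaces and their commutation
relations}

Fix $d\ge1$ and $\nu\ge d$. For $\nu>d$ let $\mu_\nu$ be the probability
measure on $B$ with density proportional to $(1-|z|^2)^{\nu-d-1}$, and let
$\mu_d=\sigma$. The closure $\cH_\nu$ of the holomorphic polynomials in
$L^2(\mu_\nu)$ is the weighted Bergman space if $\nu>d$ and the Hardy
space if $\nu=d$. In both cases the monomials form an orthogonal basis,
with
\begin{equation}\label{eq:norm}
\|z^\alpha\|^2=\frac{\alpha!}{\nu(\nu+1)\cdots(\nu+|\alpha|-1)};
\end{equation}
see \cite[Chapter~1]{Zhu}. Let $P$ be the orthogonal projection onto
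$\cH_\nu$. We identify $f\in C(\bar B)$ with the operator of
multiplication by $f$ on $L^2(\mu_\nu)$, and set $T_f=Pf|_{\cH_\nu}$.
Unless we say otherwise, a polynomial is a polynomial in $z$ and $\bar z$.

Put $R=\sum_j z_j\partial_j$ and $\bar R=\sum_j\bar z_j\dbar_j$, and
define on $\cH_\nu$
$$
Z_j=T_{z_j},\qquad L=(R+\nu)^{-1}.
$$
Thus $L$ multiplies $z^\alpha$ by $1/(|\alpha|+\nu)$. The $Z_j$ commute
with each other, and $T_{\bar z^\alpha z^\beta}=Z^{*\alpha}Z^\beta$.

\begin{lemma}\label{lem:rel}
We have
\begin{gather}
[Z_i,L]=LZ_iL,\qquad [L,Z_i^*]=LZ_i^*L,\label{eq:rel1}\\
[Z_j^*,Z_i]=L(\delta_{ij}-Z_iZ_j^*),\label{eq:rel2}\\
T_{|z|^2}=I-(\nu-d)L.\label{eq:rel3}
\end{gather}
\end{lemma}

\begin{proof}
Since $Z_i$ raises the degree by one, the first identity is
$\frac1t-\frac1{t+1}=\frac1{(t+1)t}$ with $t=|\alpha|+\nu$. The second is
its adjoint. By \eqref{eq:norm}, $Z_j^*=L\partial_j$ on holomorphic
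polynomials. Hence, on this dense subspace,
$$
[Z_j^*,Z_i]=L[\partial_j,Z_i]+[L,Z_i]\partial_j
=L\delta_{ij}-LZ_iZ_j^*,
$$
and $T_{|z|^2}=\sum_jL\partial_jZ_j=L(R+d)=I-(\nu-d)L$.
\end{proof}

By a \emph{word} we mean a product, possibly empty, of the letters $Z_j$,
$Z_j^*$ and $L$. Let $\cA_r$ be the linear span of the words in which $L$
occurs at least $r$ times. Clearly $\cA_r\cA_s\subset\cA_{r+s}$. By
\eqref{eq:rel1} and \eqref{eq:rel2}, interchanging two adjacent letters of
a word changes it by a combination of words with one more $L$. So if $L$
occurs exactly $r$ times in a word $W$, we can move all the $L$ to the
left and all the $Z_j$ to the right, and obtain
\begin{equation}\label{eq:rule}
W\equiv L^rT_w \pmod{\cA_{r+1}}.
\end{equation}
Here $w$ is the monomial produced from $W$ by substituting $z_j$,
$\bar z_j$, $1$ for $Z_j$, $Z_j^*$, $L$.

For $f,g\in C^1(\bar B)$ put
$$
Q(f,g)=T_{fg}-T_fT_g,\qquad
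\Gamma(f,g)=\sum_{i,j=1}^d(\delta_{ij}-z_i\bar z_j)\,
\partial_if\,\dbar_jg .
$$

\begin{proposition}\label{prop:poly}
If $p$ and $q$ are polynomials, then
$$
Q(p,q)\equiv LT_{\Gamma(p,q)}\pmod{\cA_2}.
$$
\end{proposition}

\begin{proof}
By bilinearity we may take $p=\bar z^\alpha z^\beta$ and
$q=\bar z^\gamma z^\kappa$. Then
$$
Q(p,q)=Z^{*\alpha}\,[Z^{*\gamma},Z^\beta]\,Z^\kappa .
$$
Expand the commutator by the Leibniz rule. There is one term for each
choice of a letter $Z_i$ in $Z^\beta$ and a letter $Z_j^*$ in
$Z^{*\gamma}$, hence $\beta_i\gamma_j$ terms for given $i,j$. Each term is
the product, in some order, of $[Z_j^*,Z_i]$ and all the letters not
chosen. By \eqref{eq:rel2} and \eqref{eq:rule} it follows that
$Q(p,q)\equiv LT_h$ modulo $\cA_2$, where
\[
h=\sum_{i,j}(\delta_{ij}-z_i\bar z_j)\,
\frac{\beta_i\,p}{z_i}\,\frac{\gamma_j\,q}{\bar z_j}=\Gamma(p,q).
\qedhere
\]
\end{proof}

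\section{Macaev class properties and polynomial approximation}

We recall some standard facts; see \cite[Chapters~II, III]{GK} and
\cite[Section~IV.2]{Co2}. Let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular
values of a compact operator $A$. The Macaev classes $\cL^{1,\infty}$ and
$\cL^{p,\infty}$, $1<p<\infty$, are the Banach spaces defined by the norms
$$
\|A\|_{1,\infty}=\sup_{N\ge2}\frac1{\log N}\sum_{n=1}^Ns_n(A),\qquad
\|A\|_{p,\infty}=\sup_{N\ge1}N^{\frac1p-1}\sum_{n=1}^Ns_n(A).
$$
These norms dominate the operator norm, are invariant under taking
adjoints, and satisfy
$\|XAY\|_{p,\infty}\le\|X\|\,\|A\|_{p,\infty}\|Y\|$. For $p>1$ membership
in $\cL^{p,\infty}$ means that $s_n(A)=O(n^{-1/p})$, and in fact
$s_n(A)\le n^{-1/p}\|A\|_{p,\infty}$. Ky Fan's inequality
$s_{m+n-1}(AA')\le s_m(A)s_n(A')$ gives
\begin{equation}\label{eq:fan}
s_n(A_1\cdots A_k)\le s_{\lceil n/k\rceil}(A_1)\cdots
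s_{\lceil n/k\rceil}(A_k),
\end{equation}
and therefore
\begin{equation}\label{eq:holder}
\|A_1\cdots A_{2d}\|_{1,\infty}
\le C_d\,\|A_1\|_{2d,\infty}\cdots\|A_{2d}\|_{2d,\infty}.
\end{equation}

Throughout, $\tro$ is an arbitrary Dixmier trace. It is a bounded linear
functional on $\cL^{1,\infty}$, it is invariant under unitary conjugation,
and it vanishes on the trace class. If $A\ge0$ and $ns_n(A)\to c$, then
$\tro A=c$.

\begin{lemma}\label{lem:L}
We have $s_n(L)\sim(d!\,n)^{-1/d}$. Consequently $L^d\in\cL^{1,\infty}$,
$\tro L^d=1/d!$, and $\tro$ vanishes on $\cA_{d+1}$.
\end{lemma}

\begin{proof}
There are $\binom{m+d}d$ monomials $z^\alpha$ with $|\alpha|\le m$. So
$s_n(L)=1/(m+\nu)$ when $\binom{m+d-1}d<n\le\binom{m+d}d$, and then
$n\sim m^d/d!$. This proves the assertions about $L$ and $L^d$. By
\eqref{eq:fan}, a word with at least $d+1$ letters $L$ has singular values
$O(n^{-(d+1)/d})$, so it is of trace class.
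\end{proof}

\begin{proposition}\label{prop:approx}
Let $f\in C^\infty(\bar B)$. Then the operator $[P,f]$ on $L^2(\mu_\nu)$
belongs to $\cL^{2d,\infty}$, and there are polynomials $p_n$ such that
$p_n\to f$ in $C^1(\bar B)$ and $[P,p_n]\to[P,f]$ in $\cL^{2d,\infty}$.
\end{proposition}

\begin{proof}
Let $\cB$ be the space of all $g\in C^1(\bar B)$ with
$[P,g]\in\cL^{2d,\infty}$. Give it the norm $\|g\|_\infty+D(g)$, where
$$
D(g)=\|dg\|_\infty+\|[P,g]\|_{2d,\infty}.
$$
It is complete, since $C^1(\bar B)$ and $\cL^{2d,\infty}$ are complete and
uniform convergence $g_n\to g$ implies $[P,g_n]\to[P,g]$ in operator norm.
By the Leibniz rule,
\begin{equation}\label{eq:leib}
D(gh)\le\|g\|_\infty D(h)+D(g)\|h\|_\infty ,
\end{equation}
so $\cB$ is a unital Banach algebra.

As $z_j\cH_\nu\subset\cH_\nu$, we have $[P,z_j]=Pz_j(I-P)$. Thus
$[P,z_j][P,z_j]^*=Pz_j(I-P)\bar z_jP$. This operator vanishes on
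$\cH_\nu^\perp$ and equals $[Z_j^*,Z_j]=L(I-Z_jZ_j^*)$ on $\cH_\nu$. Hence
$$
s_n([P,z_j])^2\le s_n(L)=O(n^{-1/d}).
$$
So $z_j\in\cB$, and also $\bar z_j\in\cB$ because
$[P,\bar z_j]=-[P,z_j]^*$. Let $\cB_0$ be the closure of the polynomials
in $\cB$. We must show that $f\in\cB_0$.

Let $x_1,\dots,x_{2d}$ be the real coordinates. Being a closed subalgebra,
$\cB_0$ contains $e^{ik\cdot x}$ for every $k\in\mathbb Z^{2d}$. This
function is a product of $|k|=\sum_l|k_l|$ factors $e^{\pm ix_l}$, each of
modulus one, so \eqref{eq:leib} gives
$$
D(e^{ik\cdot x})\le C|k|,\qquad C=\max_{l,\pm}D(e^{\pm ix_l}).
$$
Since $\bar B\subset(-\pi,\pi)^{2d}$, we can extend $f$ to a smooth
function which is $2\pi$-periodic in each $x_l$. Its Fourier coefficients
satisfy $\sum_k(1+|k|)|c_k|<\infty$. Hence the series
$f=\sum_kc_ke^{ik\cdot x}$ converges absolutely in $\cB_0$.
\end{proof}

\section{Dixmier trace formula for products of commutators}

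\begin{theorem}\label{thm:model}
For every polynomial $p$,
$$
\tro(L^dT_p)=\frac1{d!}\int_Sp\,d\sigma .
$$
\end{theorem}

\begin{proof}
We may assume that $p$ is homogeneous of degree $k$ in $(z,\bar z)$. For
$u\in U(d)$ the unitary operator $h\mapsto h\circ u$ on $\cH_\nu$ commutes
with $L$ and conjugates $T_p$ into $T_{p\circ u}$. Both sides are
therefore $U(d)$-invariant linear functionals on the finite-dimensional
space of such $p$. So we may replace $p$ by its average over $U(d)$, which
is $|z|^k\int_Sp\,d\sigma$. For odd $k$ this is zero. For $k=2l$ we have
$T_{|z|^{2l}}\equiv(T_{|z|^2})^l\equiv I$ modulo $\cA_1$, by
\eqref{eq:rule} and \eqref{eq:rel3}. Lemma~\ref{lem:L} now gives
$\tro(L^dT_{|z|^{2l}})=\tro L^d=1/d!$.
\end{proof}

\begin{definition}[\cite{EGZ}]
Let $\partial_j^b=\partial_j-\bar z_jR$ and $\dbar_j^b=\dbar_j-z_j\bar R$.
These vector fields are tangent to $S$, and the boundary Poisson bracket
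is the function on $S$ given by
$$
\{f,g\}_b=\sum_{j=1}^d\big(\partial_j^bf\,\dbar_j^bg
-\dbar_j^bf\,\partial_j^bg\big).
$$
\end{definition}

Multiplying out and using $|z|=1$ we find
$\sum_j\partial_j^bf\,\dbar_j^bg
=\sum_j\partial_jf\,\dbar_jg-Rf\,\bar Rg=\Gamma(f,g)$ on $S$. Thus
\begin{equation}\label{eq:anti}
\{f,g\}_b=\Gamma(f,g)-\Gamma(g,f)\ \text{ on }S,\qquad
[T_f,T_g]=Q(g,f)-Q(f,g).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\nu\ge d$ and $f_1,g_1,\dots,f_d,g_d\in C^\infty(\bar B)$. Then the
operators $\prod_jQ(f_j,g_j)$ and $\prod_j[T_{f_j},T_{g_j}]$ on $\cH_\nu$
belong to $\cL^{1,\infty}$, and for every Dixmier trace
\begin{align}
\tro\prod_{j=1}^dQ(f_j,g_j)
&=\frac1{d!}\int_S\prod_{j=1}^d\Gamma(f_j,g_j)\,d\sigma,
\label{eq:semi}\\
\tro\prod_{j=1}^d[T_{f_j},T_{g_j}]
&=\frac{(-1)^d}{d!}\int_S\prod_{j=1}^d\{f_j,g_j\}_b\,d\sigma .
\label{eq:comm}
\end{align}
\end{theorem}

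\begin{proof}
Suppose first that the symbols are polynomials, and write
$h_j=\Gamma(f_j,g_j)$. By Proposition~\ref{prop:poly} and \eqref{eq:rule},
$$
\prod_{j=1}^dQ(f_j,g_j)\equiv\prod_{j=1}^d(LT_{h_j})
\equiv L^dT_{h_1\cdots h_d}\pmod{\cA_{d+1}}.
$$
So \eqref{eq:semi} follows from Lemma~\ref{lem:L} and
Theorem~\ref{thm:model}.

For smooth symbols we use the identity
$$
Q(f,g)=Pf(I-P)g|_{\cH_\nu}=-P[P,f][P,g]\big|_{\cH_\nu}.
$$
By Proposition~\ref{prop:approx} and \eqref{eq:holder}, the product
$\prod_jQ(f_j,g_j)$ lies in $\cL^{1,\infty}$. Replace each symbol by the
polynomials provided by that proposition. The resulting products converge
to $\prod_jQ(f_j,g_j)$ in $\cL^{1,\infty}$, again by \eqref{eq:holder},
and the integrands in \eqref{eq:semi} converge uniformly. Since $\tro$ is
bounded, \eqref{eq:semi} holds in the limit.

Finally, expand the product of commutators by \eqref{eq:anti}. Each of the
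$2^d$ terms lies in $\cL^{1,\infty}$, and applying \eqref{eq:semi} to each
gives \eqref{eq:comm}.
\end{proof}

The formula of \cite{EGZ} for the Hankel operator
$H_{\bar f}=(I-P)\bar f|_{\cH_\nu}$ is a special case.

\begin{corollary}
Let $f$ be holomorphic near $\bar B$. Then
$H_{\bar f}\in\cL^{2d,\infty}$, $[T_{\bar f},T_f]\in\cL^{d,\infty}$, and
$$
\tro|H_{\bar f}|^{2d}=\tro\big([T_{\bar f},T_f]^d\big)
=\frac1{d!}\int_S\Big(\sum_{j=1}^d|\partial_jf|^2-|Rf|^2\Big)^d d\sigma .
$$
\end{corollary}

\begin{proof}
We have $H_{\bar f}=-[P,\bar f]|_{\cH_\nu}$ and
$|H_{\bar f}|^2=Q(f,\bar f)=[T_{\bar f},T_f]$. Apply
Proposition~\ref{prop:approx} and \eqref{eq:semi}.
\end{proof}

\begin{remark}\label{rem:const}
The constant in \eqref{eq:comm} can be checked independently. Let $d\ge2$
and $\nu=d$, and put $A=\sum_j[T_{\bar z_j},T_{z_j}]$. By \eqref{eq:norm},
$A$ multiplies the monomials of degree $m$ by
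$$
1-\frac m{m+d-1}=\frac{d-1}{m+d-1}.
$$
Counting eigenvalues as in Lemma~\ref{lem:L} gives
$\tro A^d=(d-1)^d/d!$. On the other hand
$\sum_j\{\bar z_j,z_j\}_b=-(d-1)$. By multilinearity, \eqref{eq:comm} can
therefore hold with no constant other than $(-1)^d/d!$. For $d=1$ the
bracket vanishes identically and the constant plays no role.
\end{remark}

\end{document}
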